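\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{{\bf g}}
\def\e{{\bf e}}
\def\n{{\boldsymbol n}}
\def\x{{\boldsymbol x}}
\def\btau{{\boldsymbol\tau}}
\def\O{\Omega}
\def\sig{\sigma}
\def\eps{\epsilon}
\def\dt{{\Delta t}}
\def\Tt{\mathcal T}
\def\Ee{\mathcal E}
\def\Ff{\mathcal F}
\def\Cc{\mathcal C}
\def\Nn{\mathcal N}
\def\bbA{\mathbb A}
\def\bbG{\mathbb G}
\def\bbI{\mathbb I}
\def\bbJ{\mathbb J}
\def\bbM{\mathbb M}
\def\bbP{\mathbb P}
\def\wS{\widetilde S}

\begin{document}

\title[Global Newton convergence for Richards equation]{Global convergence and sharp iteration count for the parametrized Newton method: the case of Richards equation}
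\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenner and Canc\`es proved that Newton's method converges locally for a parametrized Finite Volume discretization of Richards equation. We show that, for a suitable parametrization, the undamped method converges from every initial guess and on every admissible mesh, gravity included. This requires a hyperbolic CFL condition and a convexity property that all Brooks--Corey soils satisfy. The residual is then halved every $O(1/h)$ iterations, uniformly in the data and in the capillary pressure law. No parametrization improves on the order $1/h$, and none removes the CFL condition. A variant with limited slopes converges for all monotone laws and all time steps.
\end{abstract}

\maketitle

{\small {\bf Keywords.} Richards equation, Finite Volumes, Newton's method, global convergence

{\bf AMS subjects classification.} 65H10, 65M22, 65M08, 76S05}

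\section{Introduction}

\subsection{Motivations and earlier work}

Richards equation
$$
\partial_t s-\nabla\cdot\big(\lambda(s)(\nabla p-\g)\big)=0,\qquad s=S(p),
$$
governs the saturation $s$ and the pressure $p$ of water in a soil occupying a bounded polyhedral domain $\O\subset\R^d$, $d\le3$. It degenerates both in dry and in saturated regions, which makes implicit time steps hard to solve. Brenner and Canc\`es~\cite{BC17} take as unknown a parameter along the graph of $S$. They bound the inverse of the Jacobian matrix and deduce that Newton's method converges locally and quadratically. Their bound grows exponentially with the length of certain paths in the mesh, and their theorem does not cover initial guesses far from the solution.

The local analysis of Newton's method in~\cite{RPK06} involves a regularization and a mesh-dependent restriction on the time step. Global convergence is usually obtained by changing the method, for instance into an L-scheme~\cite{LR16,JMP25} or into nested iterations~\cite{CZ10}. The work closest to ours is due to Brenner~\cite{Bre20,Bre23}. He considers systems $f(u)+Au=b$, where $f$ is diagonal and concave and $A$ is an M-matrix, and shows that a nonlinear Jacobi preconditioning preserves the monotone Newton theorem~\cite[\S13.3]{OR70}. The scheme of~\cite{BC17} has this form only if gravity is absent or treated explicitly.

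Even without gravity, the number of iterations is poorly understood. For the related active set and policy iteration methods, it is known to grow as the mesh size $h$ decreases~\cite{RW12,PH26}. The general upper bounds we are aware of are proportional either to the number of unknowns~\cite{BMZ09} or to an effective horizon~\cite{Sch16}, which is of order $h^{-2}$ here.

It is natural to ask whether some parametrization makes the undamped method converge unconditionally, and how fast. We show that the answer is negative in general and positive under a CFL condition. In the latter case, the worst-case number of iterations is exactly of order $1/h$.

\subsection{The graph and its parametrizations}

As in~\cite{BC17}, the mobility $\lambda\in C^2([0,1])$ is nondecreasing with $\lambda(0)=0$. We extend it by $0$ to $\R_-$ and fix $\Lambda>0$ with $\lambda'\le\Lambda$. In terms of the Kirchhoff transform $u=\int_{-\infty}^p\lambda(S(a))\,da$, one has $s=\wS(u)$. The function $\wS:\R_+\to[0,1]$ is continuous and nondecreasing, vanishes at $0$, and first reaches $1$ at some $u_b>0$. We extend its graph into the curve
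$$
\Cc=\{(s,0)\;|\;s\le0\}\cup\{(\wS(u),u)\;|\;u\ge0\}.
$$
The extension does not affect the discrete solution (Corollary~\ref{coro:wp}).

\begin{Def}\label{Def:param}
A \emph{parametrization} assigns to each cell $K$ a piecewise $C^1$ homeomorphism $\tau\mapsto(s_K(\tau),u_K(\tau))$ from $\R$ onto $\Cc$, with nondecreasing components, whose one-sided derivatives $(s_K',u_K')$ never equal $(0,0)$. It may depend on the mesh and on the time step. We set $\lambda_K=\lambda\circ s_K$.
\end{Def}

Right derivatives are used at corners. Some of our results need the following assumptions.
\begin{itemize}
\item[(H1)] $\wS$ is concave. Equivalently, it has an inverse on $(0,1)$ whose derivative $D(s)=du/ds$, the diffusivity, is nondecreasing.
\item[(H2)] Either $\g=0$, or $D\in C^1(0,1)$ and $0\le\lambda''D\le(\Lambda+\lambda')D'$ on $(0,1)$.
\end{itemize}
Neither is affected when $D$ is multiplied by a constant, as happens in the hyperbolic scaling of~\cite[Remark 1.1]{BC17}. In the Brooks--Corey model, $S(p)=(p/p_b)^{-\beta}$ for $p<p_b<0$ and $\lambda(s)=s^{3+2/\beta}$. Then $D(s)=|p_b|\beta^{-1}s^{2+1/\beta}$ and $\lambda''D=\frac{2+2/\beta}{2+1/\beta}\lambda'D'\le2\lambda'D'$. So (H1) and (H2) hold for all $\beta>0$ and $p_b<0$ with $\Lambda=\lambda'(1)$, the value we use for this model.

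\subsection{Outline of the paper}

The scheme is recalled in \S\ref{sec:scheme}, where we choose the unknown and prove an explicit stability estimate. The main result, Theorem~\ref{thm:main}, is proved in \S\ref{sec:Newton}. So is Theorem~\ref{thm:limited}, which removes the assumptions at the price of limiting the slopes in the Jacobian matrix. The central step is the iteration count of \S\ref{ssec:count}. In \S\ref{ssec:original} we show that the very parametrization used in~\cite{BC17} converges globally when $\g=0$. Two explicit test cases in \S\ref{sec:sharp} show that the iteration count and the CFL condition are both sharp up to constants.

\section{The Finite Volume scheme}\label{sec:scheme}

\subsection{Discretization of $\O$}

Let $\Tt$ be an admissible mesh in the sense of~\cite[Definition 2.1]{BC17}. Each cell $K$ is convex, with measure $m_K$, center $\x_K\in K$, and a set $\Ee_K$ of faces $\sig$ with measures $m_\sig$ and outward normals $\n_{K,\sig}$. We put $\x_{K,\sig}=\x_L$ if $\sig=K|L$ is an interior face. If $\sig$ is a boundary face, $\x_{K,\sig}$ is the orthogonal projection of $\x_K$ on its hyperplane. Admissibility requires that this projection belongs to $\sig$, and that in both cases $\x_{K,\sig}-\x_K=d_\sig\n_{K,\sig}$ with $d_\sig>0$. Given a time step $\dt$, set
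$$
M_K=\frac{m_K}{\dt},\quad A_\sig=\frac{m_\sig}{d_\sig},\quad
\gamma_{K,\sig}=m_\sig(\g\cdot\n_{K,\sig})^+,\quad
A_K=\sum_{\sig\in\Ee_K}A_\sig,\quad \gamma_K=\sum_{\sig\in\Ee_K}\gamma_{K,\sig}.
$$
Let $\e$ be a unit vector with $\g=|\g|\e$, and let $H$ be the width of $\O$ in the direction $\e$. We define the mesh size $h$ and the Courant number $\nu$ by
\be\label{eq:hnu}
h^2=\min_{K}\frac1{A_K}\sum_{\sig\in\Ee_K}A_\sig(d_\sig\,\n_{K,\sig}\cdot\e)^2,\qquad
\nu=\Lambda\max_{K,\;\sig\in\Ee_K}\frac{A_K\gamma_{K,\sig}}{A_\sig M_K}.
\ee
On a Cartesian grid of step $\Delta x$, one has $\Delta x/(2\sqrt d)\le h\le\Delta x$ and $\nu\le4d\Lambda|\g|\dt/\Delta x$. If $\g=0$, then $\nu=0$ for every $\dt$. It follows from \eqref{eq:hnu} that
\be\label{eq:xi}
\Lambda\gamma_K\le\nu M_K,\qquad \Lambda|\xi_{K,\sig}|\le\nu M_K,\quad\text{where}\quad
\xi_{K,\sig}=\frac{A_K\gamma_{K,\sig}}{A_\sig}-\gamma_K .
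\ee

Finally, let $\Nn=\sum_KA_K/\min_KA_K$, and let $\zeta>0$ be such that the distance from $\x_K$ to the hyperplane of any $\sig\in\Ee_K$ is at least $\zeta d_\sig$. Vorono\"i meshes allow $\zeta=1/2$. Then
\be\label{eq:AK}
h^2A_K\le\sum_{\sig\in\Ee_K}m_\sig d_\sig\le d\,m_K/\zeta .
\ee

\subsection{The implicit scheme and the choice of the unknown}

Let $\bbM={\rm diag}(M_K)$, and for $v\in\R^\Tt$ let
$$
(\bbA v)_K=A_Kv_K-\sum_{\sig=K|L}A_\sig v_L,\qquad
(\bbG v)_K=\gamma_Kv_K-\sum_{\sig=K|L}\gamma_{L,\sig}v_L.
$$
The matrix $\bbA$ is symmetric positive definite. One time step of the scheme of~\cite{BC17}, with Dirichlet data $(s_{D,\sig},u_{D,\sig})$, reads
\be\label{eq:scheme}
\Ff(\btau):=\bbM s(\btau)+\bbG\lambda(\btau)+\bbA u(\btau)-b=0.
\ee
Here $s(\btau)=(s_K(\tau_K))_K$, similarly for $\lambda$ and $u$, and
$$
b_K=M_Ks_K^{n-1}+\sum_{\sig\in\Ee_K,\ \sig\subset\partial\O}\big(m_\sig(\g\cdot\n_{K,\sig})^-\lambda(s_{D,\sig})+A_\sig u_{D,\sig}\big)\ge0 .
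$$
We have multiplied the equations of~\cite{BC17} by $M_K$, which does not change the Newton iterates. Inequalities between vectors are componentwise, and $\|v\|_1=\sum_K|v_K|$.

Except in \S\ref{ssec:original} and \S\ref{sec:sharp}, the point $(s,u)\in\Cc$ is given the parameter
\be\label{eq:param}
\tau=M_Ks+\gamma_K\lambda(s)+A_Ku
\ee
in the cell $K$. This is the Jacobi preconditioning of~\cite{Bre20,Bre23}, with the gravity outflow included. It defines nondecreasing Lipschitz functions $s_K,\lambda_K,u_K$ on $\R$. In terms of the outgoing fluxes $\varphi_{K,\sig}=\gamma_{K,\sig}\lambda_K+A_\sig u_K$,
\be\label{eq:F}
\Ff_K(\btau)=\tau_K-\sum_{\sig=K|L}\varphi_{L,\sig}(\tau_L)-b_K .
\ee

\subsection{Stability, existence and uniqueness}

\begin{lem}\label{lem:stab}
Let $a,\mu,v\in\R^\Tt$. Assume that, for each $K$, the numbers $a_K,\mu_K,v_K$ are all nonnegative or all nonpositive, and that $|\mu_K|\le\Lambda|a_K|$. Then $f=\bbM a+\bbG\mu+\bbA v$ satisfies
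$$
\sum_KM_Ka_K^+\le\|f^+\|_1,\qquad \sum_K\gamma_K\mu_K^+\le\nu\|f^+\|_1,\qquad
\sum_KA_Kv_K^+\le\frac{H^2}{h^2}\|f^+\|_1 .
$$
\end{lem}

\begin{proof}
The off-diagonal entries of $\bbG$ and $\bbA$ are nonpositive. Hence the $K$-th component of $\bbM a^++\bbG\mu^++\bbA v^+$ is at most $f_K$ if $a_K,\mu_K,v_K\ge0$, and at most $0$ otherwise. Thus
\be\label{eq:Kato}
\bbM a^++\bbG\mu^++\bbA v^+\le f^+ .
\ee
The column sums of $\bbG$ and $\bbA$ are nonnegative, so summing over $K$ gives the first estimate. The second one follows by \eqref{eq:xi}.

Let $z(\x)=\e\cdot\x-\inf_{\x'\in\O}\e\cdot\x'$, $\psi=H^2-z^2\in[0,H^2]$, and $\psi_K=\psi(\x_K)$. If $\sig=K|L$ and $\gamma_{K,\sig}>0$, then $\psi_K\ge\psi_L$, whence $\bbG^T\psi\ge0$. Since $\sum_\sig m_\sig\n_{K,\sig}=0$,
$$
(\bbA\psi)_K\ge\sum_{\sig\in\Ee_K}A_\sig\big(\psi_K-\psi(\x_{K,\sig})\big)=\sum_{\sig\in\Ee_K}A_\sig(d_\sig\n_{K,\sig}\cdot\e)^2\ge h^2A_K.
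$$
The scalar product of \eqref{eq:Kato} with $\psi$ gives the third estimate.
\end{proof}

\begin{coro}\label{coro:wp}
Let $\Theta=1+\nu+H^2/h^2$. For all $\btau,\btau'$,
\be\label{eq:comp}
\|(\btau-\btau')^+\|_1\le\Theta\,\|(\Ff(\btau)-\Ff(\btau'))^+\|_1 .
\ee
The system \eqref{eq:scheme} has a unique solution $\btau^\star$. It is nonnegative, and $\Ff(\btau)\le0$ implies $\btau\le\btau^\star$. Moreover, for every $\btau$,
\be\label{eq:err}
\sum_Km_K|s_K(\tau_K)-s_K(\tau_K^\star)|\le\dt\,\|\Ff(\btau)\|_1 .
\ee
\end{coro}

\begin{proof}
Lemma~\ref{lem:stab}, applied to the differences of $s$, $\lambda$ and $u$, gives \eqref{eq:comp} and \eqref{eq:err}. By \eqref{eq:comp}, the continuous map $\Ff$ is injective and has closed range. Its range is also open, by invariance of domain, so $\Ff$ is onto. The comparison statement follows from \eqref{eq:comp}, and it applies to $\btau=0$ because $\Ff(0)=-b$.
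\end{proof}

We call $\btau$ a \emph{subsolution} if $\Ff(\btau)\le0$.

\section{About the Newton method}\label{sec:Newton}

We study two iterations of the form
\be\label{eq:iter}
\btau^{k+1}=\btau^k-(\bbJ^k)^{-1}\Ff(\btau^k),\qquad
(\bbJ^kv)_K=v_K-\sum_{\sig=K|L}\big(\gamma_{L,\sig}\chi_L^k+A_\sig\theta_L^k\big)v_L .
\ee
\emph{Newton's method} corresponds to $\theta_K^k=u_K'(\tau_K^k)$ and $\chi_K^k=\lambda_K'(\tau_K^k)$. The \emph{limited method} uses, with $t_k=\Theta\|\Ff(\btau^k)\|_1$,
\be\label{eq:limited}
\theta_K^k=\inf_{0<t\le t_k}\frac{u_K(\tau_K^k+t)-u_K(\tau_K^k)}t,\qquad
\chi_K^k=\inf_{0<t\le t_k}\frac{\lambda_K(\tau_K^k+t)-\lambda_K(\tau_K^k)}t .
\ee
Both sequences are stationary once $\Ff(\btau^k)=0$. The limited method is a monotone iteration of the kind studied in~\cite[\S13.2]{OR70}. Define
\be\label{eq:kappa}
\kappa=3(1+\nu)+\frac1h\min\Big\{C_1(1+\nu),\;5H\sqrt{(1+\nu)\log(1+\Nn)}\Big\},
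\ee
where $C_1$, given by Proposition~\ref{prop:count}, depends only on $\O$ and $\zeta$.

\begin{thm}[global convergence of Newton's method]\label{thm:main}
Assume {\rm(H1)}, {\rm(H2)} and $\nu\le1/2$. For every $\btau^0\in\R^\Tt$, Newton's method is well defined and has the following properties.
\begin{enumerate}
\item[(i)] The iterates satisfy $\btau^1\le\btau^2\le\cdots$ and converge to $\btau^\star$.
\item[(ii)] One has $\|\Ff(\btau^1)\|_1\le\Theta\|\Ff(\btau^0)\|_1$, and
$$
\|\Ff(\btau^{k+m})\|_1\le\tfrac12\|\Ff(\btau^k)\|_1\qquad\text{for all }k\ge1\text{ and }m\ge2\kappa .
$$
\item[(iii)] The convergence is quadratic if, for each $K$, $u_K'$ and $\lambda_K'$ are Lipschitz on some interval $(\tau_K^\star-\eps,\tau_K^\star)$. This always holds for the Brooks--Corey model.
\end{enumerate}
\end{thm}

A relative tolerance $\eps$ is therefore reached in $O\big(h^{-1}\log(\Theta/\eps)\big)$ iterations. The constant does not depend on $\wS$, on the data or on the initial guess. If $\g=0$, the time step is arbitrary.

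\begin{thm}[arbitrary laws and time steps]\label{thm:limited}
Make no assumption on $\nu$, and assume neither {\rm(H1)} nor {\rm(H2)}. Started from a subsolution, for instance from $\btau^0=0$, the limited method increases to $\btau^\star$ and halves $\|\Ff\|_1$ at least every $\lceil2\Theta\rceil$ iterations. Under {\rm(H1)}, it does so at least every $\lceil2\kappa\rceil$ iterations. The convergence is quadratic if $u_K'$ and $\lambda_K'$ are Lipschitz near $\tau_K^\star$ for each $K$.
\end{thm}

In the proofs we write $r^k=-\Ff(\btau^k)$ and $\delta^k=\btau^{k+1}-\btau^k$. The linearization errors on the fluxes are
$$
\rho_{K,\sig}^k=\varphi_{K,\sig}(\tau_K^{k+1})-\varphi_{K,\sig}(\tau_K^k)-\big(\gamma_{K,\sig}\chi_K^k+A_\sig\theta_K^k\big)\delta_K^k,\qquad
\rho_K^k=\sum_{\sig\in\Ee_K}\rho_{K,\sig}^k .
$$
By \eqref{eq:F} and \eqref{eq:iter},
\be\label{eq:res}
r_K^{k+1}=\sum_{\sig=K|L}\rho_{L,\sig}^k .
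\ee

\subsection{Two technical lemmas}

\begin{lem}\label{lem:convex}
Under {\rm(H1)}, {\rm(H2)} and $\nu\le1$, every $\varphi_{K,\sig}$ is convex on $\R$.
\end{lem}

\begin{proof}
If $\g=0$, then $u_K$ vanishes on $\R_-$, and on $\R_+$ it is the inverse of the increasing concave function $M_K\wS(u)+A_Ku$. So it is convex.

Let $\g\ne0$. The slope of $\varphi_{K,\sig}$ is $0$ where $s<0$, and $A_\sig/A_K$ where $u>u_b$. For $0<s<1$, it equals
$$
Q(s)=\frac{\gamma_{K,\sig}\lambda'+A_\sig D}{M_K+\gamma_K\lambda'+A_KD}\ge0.
$$
The inequality $Q\le A_\sig/A_K$ amounts to $\xi_{K,\sig}\lambda'\le M_K$, which follows from \eqref{eq:xi}. The numerator of $Q'$ is
$$
M_K\gamma_{K,\sig}\lambda''+A_\sig\big(M_KD'+\xi_{K,\sig}(\lambda''D-\lambda'D')\big).
$$
It is nonnegative by \eqref{eq:xi}, since (H2) gives $\lambda''\ge0$ and $|\lambda''D-\lambda'D'|\le\Lambda D'$.
\end{proof}

\begin{lem}\label{lem:Jac}
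For both methods, $\bbJ^k$ is invertible, $(\bbJ^k)^{-1}\ge0$, and $\|(\bbJ^k)^{-1}\|_1\le\Theta$.
\end{lem}

\begin{proof}
Put $c_K=(1-\gamma_K\chi_K^k-A_K\theta_K^k)/M_K$. For Newton's method, $c_K=s_K'(\tau_K^k)$. For the limited method, $c_K$ is at least the difference quotient of $s_K$ on $[\tau_K^k,\tau_K^k+t_k]$. In both cases $0\le\chi_K^k\le\Lambda c_K$. With componentwise products, $\bbJ^kv=\bbM(cv)+\bbG(\chi^kv)+\bbA(\theta^kv)$. Lemma~\ref{lem:stab} yields $\|v^+\|_1\le\Theta\|(\bbJ^kv)^+\|_1$, and it remains to apply this to $\pm v$.
\end{proof}

\subsection{Monotone convergence}\label{ssec:monotone}

For Newton's method, Lemma~\ref{lem:convex} gives $\rho_{K,\sig}^k\ge0$ for all $k\ge0$. By \eqref{eq:res}, $\btau^k$ is a subsolution for all $k\ge1$. Moreover, \eqref{eq:param} gives
\be\label{eq:rhoN}
\rho_K^k=M_Ks_K'(\tau_K^k)\delta_K^k-M_K\big(s_K(\tau_K^{k+1})-s_K(\tau_K^k)\big)\le|\delta_K^k|,
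\ee
so that $\|r^1\|_1\le\|\delta^0\|_1\le\Theta\|r^0\|_1$. We discard the first iterate, and assume until the end of \S\ref{ssec:count} that $\btau^0$ is a subsolution.

For the limited method, $r^k\ge0$ implies $0\le\delta_K^k\le t_k$ by Lemma~\ref{lem:Jac}. Then $\rho^k_{K,\sig}\ge0$ by \eqref{eq:limited}, and $r^{k+1}\ge0$. Hence, for both methods and all $k\ge0$,
\be\label{eq:mono}
\rho_{K,\sig}^k\ge0,\qquad 0\le r^k\le\delta^k,\qquad \btau^k\le\btau^{k+1}\le\btau^\star .
\ee
It follows that
\be\label{eq:sumTheta}
\sum_{k\ge0}\|r^k\|_1\le\|\btau^\star-\btau^0\|_1\le\Theta\|r^0\|_1,
\ee
and $\btau^k\to\btau^\star$ by \eqref{eq:comp}. Interior fluxes cancel in $\sum_K\Ff_K(\btau)$, which is therefore nondecreasing in $\btau$. So $\|r^k\|_1$ is nonincreasing, and
\be\label{eq:halve}
m\|r^m\|_1\le\sum_{k\ge1}\|r^k\|_1 .
\ee
Any iterate may play the role of $\btau^0$. Thus \eqref{eq:sumTheta} and \eqref{eq:halve} show that the residual is halved every $\lceil2\Theta\rceil$ iterations.

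Under the stated Lipschitz conditions and for large $k$, one has $\rho_K^k\le C(\delta_K^k)^2$ for Newton's method and $\rho_K^k\le Ct_k\delta_K^k$ for the limited method. In both cases $\|r^{k+1}\|_1\le C\Theta^2\|r^k\|_1^2$. Only the statements involving $\kappa$ remain to be proved.

\subsection{Control of the number of iterations}\label{ssec:count}

By \eqref{eq:halve}, the next result completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:limited}. It replaces the factor of order $h^{-2}$ in \eqref{eq:sumTheta} by its square root. The reason for the gain is that a cell creates a new residual only by raising its slope, and the total rise available to it is bounded.

\begin{prop}\label{prop:count}
Consider Newton's method under the assumptions of Theorem~\ref{thm:main}, or the limited method under {\rm(H1)}. There is $C_1$, depending only on $\O$ and $\zeta$, such that $\sum_{k\ge1}\|r^k\|_1\le\kappa\|r^0\|_1$ whenever $\btau^0$ is a subsolution.
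\end{prop}

\begin{proof}
We may assume that $r^0\neq0$. Write $s^k=s(\btau^k)$, $s^\star=s(\btau^\star)$, and similarly for $u$ and $\lambda$. The vectors
$$
w^k=u^{k+1}-u^k,\qquad \alpha^k=\bbM(s^{k+1}-s^k),\qquad B=(1+\nu)\bbM(s^\star-s^0)
$$
are nonnegative. With $\varrho=(1+\nu)\|r^0\|_1$, estimate \eqref{eq:err} gives
\be\label{eq:mass}
\sum_{k\ge0}\|\alpha^k\|_1\le\|r^0\|_1,\qquad \|B\|_1\le\varrho .
\ee

\emph{Step 1: the linearization error in one cell.} We fix $K$ and drop it from the notation. Set
$$
\vartheta(\tau)=\frac{A}{A+(1+\nu)M\wS'(u(\tau))}\quad\text{for }\tau\ge0,\qquad \vartheta(\tau)=0\quad\text{for }\tau<0,
$$
where $\wS'\in[0,\infty]$ is the right derivative. By (H1), $\vartheta$ is nondecreasing with values in $[0,1]$. So the numbers $q^k=\vartheta(\tau^{k+1})-\vartheta(\tau^k)$ satisfy
\be\label{eq:budget}
q^k\ge0,\qquad\sum_{k\ge0}q^k\le1 .
\ee
Denote by $[\,\cdot\,]$ the increments between two parameters $\tau<\tau'$. By \eqref{eq:param} and \eqref{eq:xi}, $[\tau]\le(1+\nu)M[s]+A[u]$. Together with the concavity of $\wS$, this gives
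\be\label{eq:vartheta}
A[u]\ge\vartheta(\tau)[\tau],\qquad (1-\vartheta(\tau'))A[u]\le(1+\nu)M[s].
\ee
In particular $A\theta^k\ge\vartheta(\tau^k)$ for both methods.

Let $\mu^k=\min_\sig\rho_\sig^k/A_\sig$. At least one face has $\gamma_\sig=0$, and for that face $\rho_\sig^k/A_\sig=w^k-\theta^k\delta^k$. Since $\delta^k\ge Aw^k$, we deduce from \eqref{eq:vartheta} that
\be\label{eq:mu}
A\mu^k\le(1-\vartheta(\tau^k))Aw^k\le Aq^kw^k+(1+\nu)\alpha^k .
\ee
Next, put $\ell^k=\lambda^{k+1}-\lambda^k-\chi^k\delta^k$. For every face,
$$
A\rho_\sig^k/A_\sig=\rho^k+\xi_\sig\ell^k .
$$
For the limited method, $M|\ell^k|\le\Lambda\alpha^k$, so $\rho^k\le A\mu^k+\nu\alpha^k$. For Newton's method, \eqref{eq:rhoN} gives $M|\ell^k|\le\Lambda(\rho^k+\alpha^k)$, so $(1-\nu)\rho^k\le A\mu^k+\nu\alpha^k$ with $\nu\le1/2$. In both cases $\rho^k\le2A\mu^k+(1+\nu)\alpha^k$. Define $\eta^k=\min(\mu^k,q^kw^k)\ge0$ and $\eta^{-1}=0$. By \eqref{eq:mu},
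\be\label{eq:eta}
A_\sig\eta^k\le\rho_\sig^k,\qquad \eta^k\le q^kw^k,\qquad \rho^k\le2A\eta^k+3(1+\nu)\alpha^k .
\ee
Summing over cells and iterations, and using \eqref{eq:res} and \eqref{eq:mass}, we obtain
\be\label{eq:X}
\sum_{k\ge1}\|r^k\|_1\le3\varrho+2X,\qquad\text{where}\quad X=\sum_{k\ge0}\sum_KA_K\eta_K^k .
\ee

\emph{Step 2: a corrected error.} Let $E^k=u^\star-u^k+\eta^{k-1}\ge0$ and
$$
y^k=E^k-E^{k+1}=w^k-\eta^k+\eta^{k-1}.
$$
Since $\eta^k\le w^k$, we have
\be\label{eq:y}
y^k\ge\eta^{k-1}\ge0,\qquad w^k\le y^k+\eta^k\le y^k+y^{k+1}.
\ee
The scheme gives
$$
\bbA(u^\star-u^k)=r^k-\bbM(s^\star-s^k)-\bbG(\lambda^\star-\lambda^k).
$$
By \eqref{eq:xi}, the right-hand side is at least $r^k-B$. For $k=0$, the norm of its positive part is at most $\|r^0\|_1+\sum_K\gamma_K(\lambda_K^\star-\lambda_K^0)\le\varrho$. Furthermore, \eqref{eq:res} and \eqref{eq:eta} give $(\bbA\eta^{k-1})_K\ge A_K\eta_K^{k-1}-r_K^k$. Hence
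\be\label{eq:AE}
(\bbA E^k)_K\ge A_K\eta_K^{k-1}-B_K,\qquad \|(\bbA E^0)^+\|_1\le\varrho .
\ee

\emph{Step 3: a weighted energy estimate.} Let $\omega:\R_+\to(0,\infty)$ be continuous and nondecreasing. For $t\ge0$ and $E\in\R_+^\Tt$, set
$$
\Psi(t)=\int_0^t\omega^{-1/2},\qquad \Gamma(t)=\int_0^t\omega^{-1},\qquad I(E)=\bbA\Psi(E)\cdot\Psi(E)\ge0,
$$
and let $\overline\Gamma=\max_K\Gamma(E_K^0)$. The inequality $(\Psi(a)-\Psi(a'))^2\le(a-a')(\Gamma(a)-\Gamma(a'))$, used on each face with $a'=0$ on the boundary, yields
\be\label{eq:I0}
I(E^0)\le\bbA E^0\cdot\Gamma(E^0)\le\varrho\,\overline\Gamma .
\ee
Since $\Psi$ is concave and $\Psi(0)=0$, we have $(\bbA\Psi(E))_K\ge\Psi'(E_K)(\bbA E)_K$. Therefore
$$
\frac{\partial I}{\partial E_K}(E)\ge\frac{2(\bbA E)_K}{\omega(E_K)} .
$$
We integrate this along $E=E^{k+1}+ty^k$, $0\le t\le1$. On this segment $E\le E^0$, and \eqref{eq:AE} gives $(\bbA E)_K\ge A_K\big(t\eta_K^{k-1}+(1-t)\eta_K^k\big)-B_K$. As $y^k\ge0$,
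$$
I(E^k)-I(E^{k+1})\ge\sum_K\frac{A_Ky_K^k(\eta_K^{k-1}+\eta_K^k)}{\omega(E_K^0)}-2\sum_KB_K\big(\Gamma(E_K^k)-\Gamma(E_K^{k+1})\big).
$$
Summing over $k$ and using \eqref{eq:mass}, \eqref{eq:y} and \eqref{eq:I0}, we find
$$
\sum_{k\ge0}\sum_K\frac{A_K\eta_K^kw_K^k}{\omega(E_K^0)}\le3\varrho\,\overline\Gamma .
$$
Now $\eta_K^k\le(q_K^k\,\eta_K^kw_K^k)^{1/2}$ by \eqref{eq:eta}. The Cauchy--Schwarz inequality and \eqref{eq:budget} give
\be\label{eq:key}
X^2\le3\varrho\,\overline\Gamma\,\sum_KA_K\,\omega(E_K^0).
\ee

\emph{Step 4: two choices of the weight.} Lemma~\ref{lem:stab} gives $\sum_KA_KE_K^0\le V$, where $V=(H/h)^2\|r^0\|_1$. Take first $\omega(t)=t+V/\sum_KA_K$. Then $\overline\Gamma\le\log(1+\Nn)$, and the sum in \eqref{eq:key} is at most $2V$. Thus
$$
2X\le2\sqrt6\,\frac Hh\sqrt{(1+\nu)\log(1+\Nn)}\;\|r^0\|_1 .
$$
Take next $\omega(t)=(t+\varrho)^{4/3}$, a weight of the type used by Boccardo and Gallou\"et~\cite{BG89}. Then $\overline\Gamma\le3\varrho^{-1/3}$, so that $I(E^0)\le3\varrho^{2/3}$. The discrete Sobolev inequality \cite[Lemma 9.5]{EGH00}, which is elementary for $d=1$, states that
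$$
\Big(\sum_Km_Kv_K^4\Big)^{1/2}\le C\,\bbA v\cdot v\qquad\text{for all }v\in\R^\Tt .
$$
Here and below, $C$ depends only on $\O$ and $\zeta$. Since $\omega^{1/4}=\varrho^{1/3}+\Psi/3$, we get $\sum_Km_K\omega(E_K^0)\le C\varrho^{4/3}$. By \eqref{eq:AK} and \eqref{eq:key}, $2X\le C_1\varrho/h$. Inserting the two bounds on $X$ in \eqref{eq:X} concludes the proof.
\end{proof}

\subsection{Mesh-independent parametrizations without gravity}\label{ssec:original}

The computations of~\cite{BC17} use the Brooks--Corey model with the parametrization defined by $\max(s',u')=1$ and $s(0)=0$. On $\Cc$, it is continued by $(s,u)=(\tau,0)$ for $\tau<0$. The map $\Ff$ is then neither convex nor concave, so the monotone Newton theorem does not apply. This parametrization is nevertheless covered by the following result.

\begin{prop}\label{prop:original}
Let $\g=0$. Let $(s,u)$ be a parametrization with $s$ concave and $u$ convex, both affine near $\pm\infty$, and with $s(0)=u(0)=u'(0)=0$. Then Newton's method converges for every mesh, time step and initial guess.
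\end{prop}

\begin{proof}
Since $\max(s',u')$ is bounded below by a positive constant, Lemma~\ref{lem:stab} shows that the inverse Jacobian matrices are uniformly bounded. The functions $s(\tau)-\tau s'(\tau)$ and $u(\tau)-\tau u'(\tau)$ are bounded, hence so are the iterates. Set
$$
\hat s^{k+1}=s(\btau^k)+s'(\btau^k)\delta^k\ge s(\btau^{k+1}),\qquad
\hat u^{k+1}=u(\btau^k)+u'(\btau^k)\delta^k\le u(\btau^{k+1}).
$$
Then $\bbM\hat s^k+\bbA\hat u^k=b$ for $k\ge1$. Let $v=\hat u^{k+1}-\hat u^k$. If $v_K<0$, then $\delta_K^k<0$, so $\hat s_K^{k+1}\le s(\tau_K^k)\le\hat s_K^k$ and $(\bbA v)_K\ge0$. Thus $0\le\bbA v\cdot v^-\le-\bbA v^-\cdot v^-$, and $v\ge0$. Consequently $\hat u^k$ converges, and so does $\hat s^k$.

It suffices to show that $\delta^k\to0$, since then $\Ff(\btau^k)\to0$. Suppose this fails in a cell $K$, and let $\hat s,\hat u$ be the limits in that cell. A diagonal extraction from shifts of $(\tau_K^k)$ gives a bounded sequence $(t_j)_{j\in\mathbb Z}$ whose steps $e_j=t_{j+1}-t_j$ are not all zero. It also gives supergradients $c_j\ge0$ of $s$ and subgradients $\theta_j\ge0$ of $u$ at $t_j$, with $c_j+\theta_j>0$ and
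$$
s(t_j)\le\hat s=s(t_j)+c_je_j,\qquad u(t_j)\ge\hat u=u(t_j)+\theta_je_j .
$$

Assume that $e_j>0$. Then $\theta_j=0$, so $t_j\le0$, $u(t_j)=\hat u$ and $s(t_j)<\hat s$. The last inequality excludes $e_{j-1}=0$. If $e_{j-1}<0$, then $c_{j-1}=0$ and $\theta_{j-1}>0$. The equality $u(t_j)=u(t_{j-1})+\theta_{j-1}e_{j-1}$ then makes $\theta_{j-1}$ a subgradient of $u$ at $t_j$, although $u'(t_j)=0$. Hence $e_{j-1}>0$, and by induction $e_i>0$ for all $i\le j$. So $e_i\to0$ as $i\to-\infty$, and $\hat s=\lim s(t_i)\le s(t_j)$, a contradiction.

Therefore $e_j\le0$ for all $j$. Again $e_i\to0$ as $i\to-\infty$, whence $\hat u=\lim u(t_i)\ge u(t_j)$. It follows that $\theta_je_j=c_je_j=0$ for all $j$, which is impossible.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

In this section the soil follows a Brooks--Corey law. Newton's method is applied to \eqref{eq:scheme} with an arbitrary parametrization in the sense of Definition~\ref{Def:param}.

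\subsection{First test case: a wetting front}

A front advances by at most one cell per iteration, as is well known for active set methods~\cite{RW12,PH26}. This shows that the order $1/h$ in Theorem~\ref{thm:main} is optimal, however small $\nu$ is.

\begin{prop}\label{prop:lower}
Divide $\O=(0,1)$ into $N$ equal cells, $N$ being a multiple of $4$. Let $\g=g\ge0$ and $\dt\,(16u_b+g)\le1$. There are data and a subsolution $\btau^0$, with $s(\btau^0)=s^{n-1}$, such that for every parametrization
$$
\|\Ff(\btau^k)\|_1\ge\tfrac1{20}\|\Ff(\btau^0)\|_1\qquad\text{for all }k\le N/4 .
$$
\end{prop}

\begin{proof}
Let $x_j$ be the midpoints of the cells and $U=4u_b+1/\dt$. Prescribe $u_D=U$ at $x=0$ and $u_D=0$ at $x=1$. Take $u_j^0=U(1-4x_j)^+$ and $s^{n-1}=s^0=\wS(u^0)$. This profile is convex and nonincreasing, so $\Ff(\btau^0)\le0$. The norm $\|\Ff(\btau^0)\|_1$ is then the inflow at $x=0$, namely $4U+g\le5/\dt$.

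Let $(s^\circ,u^\circ)$ be the solution for $g=0$. By comparison, $s^\circ\ge s^{n-1}$. So $u^\circ$ is discretely convex and nonnegative, with boundary value $0$ at $x=1$. It is thus nonincreasing, which makes it a subsolution for every $g\ge0$, and $u^\star\ge u^\circ$. The vector $w_j=x_j(1-x_j)/2+1/(8N^2)\le1/4$ solves $(\bbA w)_j=1/N$. Since $s^\circ-s^{n-1}\le1$, we get $u_j^\circ\ge U(1-x_j)-w_j/\dt$. Hence $s^\star=1$ on $(0,3/4)$.

At the point $(s,u)=(0,0)$, every parametrization has $u_K'=\lambda_K'=0<s_K'$, because $D(0)=\lambda'(0)=0$. Suppose that all the cells $j>J$ are in this state, with $J\ge N/4$. For $j\ge J+2$, the $j$-th residual vanishes and the $j$-th row of the Jacobian matrix reduces to its diagonal entry. These cells are therefore not updated. By induction, $s(\btau^k)=0$ on $(1/2,1)$ for $k\le N/4$, and \eqref{eq:err} gives $\|\Ff(\btau^k)\|_1\ge1/(4\dt)$.
\end{proof}

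\subsection{Second test case: a cycle driven by gravity}

Ben Gharbia and Gilbert~\cite{BGG12} found cycles of Newton's method for complementarity problems with a P-matrix. We show that gravity produces a cycle of this kind in the scheme \eqref{eq:scheme}. It occurs at arbitrarily small amplitude near saturation, so no parametrization can prevent it.

\begin{thm}\label{thm:cycle}
There is a universal constant $\nu_0$ with the following property. For every Brooks--Corey law and every $\g\ne0$ in $\R^2$, there exist a polygon, an admissible mesh with four cells, and a time step with $\nu=\nu_0$, such that, for every parametrization, Newton's method fails to converge for some data and a nonempty open set of initial guesses.
\end{thm}

\begin{proof}
\emph{The mesh.} Let $\e=(0,-1)$ and let $R$ be large. Set $O=(0,0)$ and
$$
P_1=(0,R),\quad P_2=(1,R),\quad P_3=(1,-R),\quad P_4=(-2,-R),\quad P_5=(-R,0).
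$$
The cells are the convex polygons $K_1=OP_1P_2$, $K_2=OP_2P_3$, $K_3=OP_3P_4$ and $K_4=OP_4P_5P_1$. With $t=R^{-3}$, their centers are
$$
\x_1=\Big(t,\frac{1-2t}{2R}\Big),\quad \x_2=\Big(\frac12,0\Big),\quad
\x_3=\Big(0,-\frac1{2R}\Big),\quad \x_4=\Big(\frac{t-1}2,\frac{1-2t}{2R}\Big).
$$
The vectors $\x_1-\x_4$, $\x_2-\x_1$, $\x_3-\x_2$, $\x_4-\x_3$ are orthogonal to $OP_1,\dots,OP_4$ respectively. For large $R$, each center lies in its cell and projects inside the boundary faces of that cell. So the mesh is admissible.

As $R\to\infty$, the ratio $A_\sig/R$ tends to $2$ on the four interior faces, to $4$ on $P_2P_3$, and to $0$ on the other faces. Gravity leaves $K_1$ only towards $K_2$, leaves $K_2$ only towards $K_3$, and leaves $K_3$ only through $\partial\O$.

\emph{Three linear systems.} For a sign pattern $\pi\in\{-,+\}^3$, define $\bbI-\bbP_\pi$ column by column. Its $i$-th column is that of $\bbG$ divided by $\gamma_{K_i}$ if $\pi_i=-$. It is that of $\bbA$ divided by $A_{K_i}$ if $\pi_i=+$ or $i=4$. Let $\pi^1=(-,-,-)$, $\pi^2=(+,+,-)$ and $\pi^3=(+,-,+)$. As $R\to\infty$, the matrices $\bbP_{\pi^1},\bbP_{\pi^2},\bbP_{\pi^3}$ tend to
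$$
\begin{pmatrix}0&0&0&\frac12\\1&0&0&0\\0&1&0&\frac12\\0&0&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&\frac14&0&\frac12\\\frac12&0&0&0\\0&\frac14&0&\frac12\\\frac12&0&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&0&\frac12\\\frac12&0&\frac12&0\\0&1&0&\frac12\\\frac12&0&\frac12&0\end{pmatrix}.
$$
Let $v^j$ solve $(\bbI-\bbP_{\pi^j})v^j=f$, where $f=(25,-20,-6,0)^T$. The first two limit systems are nonsingular, and
$$
v^1\to(25,5,-1,0)^T,\qquad v^2\to(32,-4,1,16)^T .
$$
The nonnegative matrix $\bbP_{\pi^3}$ is irreducible, with column sums $1-\eps_i$. The $\eps_i$ are nonnegative, not all zero, and tend to $0$. So $v^3$ is well defined, and $\sum_i\eps_iv_i^3=\sum_if_i=-1$. Hence $\|v^3\|_1\to\infty$. Any limit point of $v^3/\|v^3\|_1$ is fixed by the third limit matrix, which is irreducible and stochastic. By the Perron--Frobenius theorem its entries have one strict sign, and $\sum_i\eps_iv_i^3<0$ forces this sign to be negative.

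We can thus fix $R$ so that the first three entries of $v^j$ have the strict signs $\pi^{j+1}$, with indices modulo $3$.

\emph{The time step.} Dilate the mesh by a factor $Z$ and take $\dt=C_2Z/(\lambda'(1)|\g|)$. The dilation leaves $\bbA$ unchanged. Let $\bbG_0$ and $m_K^0$ refer to the undilated mesh with unit gravity. Then
$$
\frac{\bbM+\lambda'(1)\bbG+D(1)\bbA}{Z\lambda'(1)|\g|}=\bbG_0+\frac{{\rm diag}(m_K^0)}{C_2}+\frac{D(1)}{Z\lambda'(1)|\g|}\,\bbA .
$$
In the definition of $\bbP_\pi$, replace the columns of $\bbG$ by those of this matrix, again divided by their diagonal entries. If $C_2$ is a large universal constant and $Z$ is large enough, the new vectors $v^j$ keep their signs. The resulting Courant number $\nu_0$ depends only on $R$ and $C_2$.

\emph{The cycle.} Fix a parametrization. Let $\bar\btau$ be a state with $u=u_b$ in $K_1,K_2,K_3$, and with $u$ slightly above $u_b$ in $K_4$, at a point near which the parametrization is $C^1$. The vector $\bar b=\bbM s(\bar\btau)+\bbG\lambda(\bar\btau)+\bbA u(\bar\btau)$ is positive, because the row sums of $\bbG$ and $\bbA$ are nonnegative. Every cell has a boundary face. So, for small $\eps>0$, the vector $b=\bar b+\eps f$ is produced by $s^{n-1}=0$ and suitable Dirichlet data.

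Let $\btau=\bar\btau+\eps y$, where $y$ ranges over a compact set on which its first three entries have the strict signs $\pi$. Uniformly in $y$, as $\eps\to0$, the Jacobian matrix at $\btau$ tends to $\bbJ_\pi=(\bbI-\bbP_\pi)\mathbb D_\pi$. Here $\mathbb D_\pi$ is a positive diagonal matrix determined by the one-sided derivatives of the parametrization. Likewise $\Ff(\btau)=\eps(\bbJ_\pi y-f)+o(\eps)$. The next Newton iterate is therefore $\bar\btau+\eps\,\bbJ_\pi^{-1}f+o(\eps)$.

Choose a closed ball $Y_j$ around $\mathbb D_{\pi^j}^{-1}v^j$ on which the signs are $\pi^{j+1}$. For small $\eps$, Newton's map sends $\bar\btau+\eps Y_j$ into $\bar\btau+\eps Y_{j+1}$ for each $j$. These three compact sets are disjoint, so no orbit starting in them converges.
\end{proof}

\begin{rem}
Theorem~\ref{thm:cycle} shows that the bound $1/2$ on $\nu$ in Theorem~\ref{thm:main} can be improved by at most a constant factor. It leaves open whether, for a fixed soil and on regular meshes, the undamped method converges globally under a restriction on $\dt$ that depends on the soil but not on $h$. We do not know either whether the count $O(1/h)$ can be reached without {\rm(H1)}. The lower bounds of this section concern Newton's method applied to \eqref{eq:scheme}, and say nothing about other solvers.
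\end{rem}

\end{document}
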